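# A short proof of low-congestion shortcuts for graphs without dense minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghaffari and Haeupler proved that every $n$-vertex graph of diameter $D$ and minor density $\delta$ has shortcuts of congestion $O(\delta D\log n)$ and dilation $O(\delta D)$. We give a simpler, self-contained proof of their theorem, in its tree-restricted form and with the same constants. The construction is a single extremal choice: split a spanning tree into as many subtrees as possible, each meeting more than $8\delta D$ parts. In a separate section we replace $\log n$ by $\log D$, answering a question of Ghaffari and Haeupler. We also obtain quality $O(\delta D\log D/\log\log D)$, which is optimal for planar graphs.

## 1. Introduction

### Definitions

Let $G$ be a connected simple graph with $n\ge2$ vertices. Its *minor density* $\delta$ is the maximum of $|E(M)|/|V(M)|$ over its nonempty simple minors $M$. Fix any rooted spanning tree $T$ of depth at most $D$. For example, $T$ may be a breadth-first search tree and $D$ the diameter of $G$.

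We are given $k$ *parts*: disjoint nonempty vertex sets, each inducing a connected subgraph of $G$. A (tree-restricted) *shortcut* assigns to each part $P$ an edge set $H_P\subseteq E(T)$.

- The *congestion* is the largest number of sets $H_P$ containing one edge.
- The *blocks* of $P$ are the components of the graph $(P\cup V(H_P),H_P)$.
- The *dilation* is the largest diameter of a graph $G[P]+H_P$.
- The *quality* is congestion plus dilation.

### Previous results

Ghaffari and Haeupler [2] introduced shortcuts. For planar graphs they proved an upper bound of $O(D\log D)$ on the quality and a lower bound of $\Omega(D\log D/\log\log D)$. Haeupler, Izumi and Zuzic introduced tree-restricted shortcuts and blocks [5]. For genus $g$ they obtained $O(\sqrt g)$ blocks per part and congestion $O(\sqrt g\,D\log D)$ [6]. Haeupler, Li and Zuzic [7] obtained quality $\tilde O(D^2)$ for graphs excluding a fixed minor, using the Graph Structure Theorem.

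The best general result, with the simplest proof I know of, is again due to Ghaffari and Haeupler [3]. Their Theorem 3.1 says that at least half of the parts can be given at most $8\delta$ blocks each, with congestion $8\delta D$. Their Theorem 1.2 deduces shortcuts for all parts, with congestion $O(\delta D\log n)$ and dilation $O(\delta D)$. They also show that quality $\Omega(\delta D)$ can be necessary.

### What is new

The main contribution is a simpler proof of the following statement, which contains both of those theorems.

**Theorem 1.**

**(a)** *There is a shortcut of congestion at most $8\delta D$ with at most $4\delta k$ blocks in total. In particular, at least half of the parts have at most $8\delta$ blocks each.*

**(b)** *There is a shortcut with congestion at most $8\delta D\log_2 n$, at most $8\delta$ blocks per part, and dilation at most $8\delta(2D+1)$.*

Section 2 is the entire proof and uses no outside result. The extremal construction is new. The random sampling in the lemma is the idea of [3], in the style of Clarkson and Shor [1]. The passage from (a) to (b) is standard [3, 5]. Section 3 compares the two proofs.

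Section 4 is not needed for Theorem 1. It uses the same lemma to prove two bounds that are, to my knowledge, new.

**Theorem 2.** *There is a shortcut with at most $4\delta$ blocks per part and congestion at most $16\delta D\log_2(4D)$.*

**Theorem 3.** *For every integer $s\ge2$ there is a shortcut with at most $(6s+2)\delta$ blocks per part and congestion at most $8\delta D\,(1+\log_s(2D))$.*

Theorem 2 gives quality $O(\delta D\log D)$, which answers the question at the end of Section 3.2 of [3]. For $D\ge4$, Theorem 3 with $s=\lceil\sqrt{\log_2D}\,\rceil$ gives quality $O(\delta D\log D/\log\log D)$. For planar graphs this matches the lower bound of [2].

## 2. Proof of Theorem 1

If $G$ is a tree, then $H_P=E(G[P])$ gives congestion at most $1$ and one block per part. This satisfies all three theorems, since $\delta\ge\frac12$. So assume from now on that $G$ has a cycle, and hence that $\delta\ge1$.

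**Lemma.** *Given $k$ parts and $m$ vertex-disjoint subtrees of $T$, let $I$ be the number of pairs $(X,P)$ in which the subtree $X$ meets the part $P$. Then*
$$I\le 2\delta k+4\delta Dm .$$

*Proof.* Keep each part independently with probability $p=1/(2D)$. Say that a subtree $X$ *sees* a kept part $P$ if some path in $X$ starts at the top vertex of $X$, ends in $P$, and has no vertex in a kept part before its last. Let $M$ be the bipartite graph of this relation, on the $m$ subtrees and the kept parts.

A subtree whose top lies in a kept part has degree $1$ in $M$. Without these subtrees, $M$ is a minor of $G$: contract each kept part, and in each $X$ contract the set of vertices reachable from the top without entering a kept part. Since $\delta\ge1$, it follows that $|E(M)|\le\delta|V(M)|$.

If $X$ meets $P$, then a shortest path in $X$ from the top to $P$ meets at most $D$ other parts. So $X$ sees $P$ with probability at least $p(1-Dp)=p/2$. Taking expectations gives $pI/2\le\delta(pk+m)$, which is the claim. ∎

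*Proof of (a).* Call a subtree *heavy* if it meets more than $8\delta D$ parts. If $T$ is not heavy, give all of $T$ to every part. Otherwise, **partition the vertices of $T$ into as many heavy subtrees as possible**, say $m$. For each of these subtrees $X$ and each part $P$ meeting it, give $P$ the smallest subtree of $X$ containing $P\cap X$.

An edge $e$ of $X$ is given only to parts that meet both components of $X-e$. If there were more than $8\delta D$ such parts, both components would be heavy, contradicting maximality. So the congestion is at most $8\delta D$.

There is one block for each pair $(X,P)$ that meets, so there are $I$ blocks in total. Heaviness gives $I\ge8\delta Dm$. The lemma now gives $I\le2\delta k+I/2$, that is, $I\le4\delta k$. ∎

*Proof of (b).* Apply (a), fix $H_P$ for the parts with at most $8\delta$ blocks, and repeat on the other parts. Each round at least halves their number. After $\lfloor\log_2n\rfloor-1$ rounds fewer than four parts remain, and we give them all of $T$. The total congestion is at most $8\delta D\log_2n$.

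Every block meets $P$, so $G[P]+H_P$ is connected. Any two of its vertices are therefore joined by a path that passes through each block at most once. Each block has diameter at most $2D$, so $b$ blocks give diameter at most $b(2D+1)$. ∎

## 3. Comparison with the original proof

The proof in [3] gives a part all of its *ancestor* edges in a forest. An overloaded edge then shows only that the piece *below* it is heavy. The forest is therefore built by a bottom-up algorithm, and the analysis is phrased in terms of that algorithm's run.

Here a part receives only edges that lie *between* its vertices. An overloaded edge then shows that *both* sides are heavy. Because of this symmetry, maximality alone bounds the congestion. Every piece is heavy, including the one containing the root, and the quantity bounded by sampling is exactly the number of blocks.

| Proof in [3] | Section 2 |
|---|---|
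| A level-by-level sweep that recursively defines the parts reaching each edge and the overcongested edges | One extremal choice |
| An auxiliary graph on overcongested edges and parts, with a representative vertex for each incidence | The number $I$ of blocks |
| Two cases, according to the degrees in that graph | The inequality $I\le2\delta k+I/2$ |
| A random minor extracted from a failed run, with degree estimates on both sides | A random minor proving one inequality for arbitrary subtrees |

The last change also lets us apply the lemma to other partitions of $T$, as we do next.

## 4. Removing the dependence on $n$

We now merge subtrees instead of splitting them. The procedure resembles the tree contraction of Miller and Reif [8], and its analysis uses the familiar small-to-large doubling argument.

### Proof of Theorem 2

Maintain a partition of the vertices of $T$ into subtrees, called *cells*. Each cell has a distinguished vertex, its *hub*. Contracting the cells turns $T$ into a tree $S$, and degrees and adjacency of cells refer to $S$. The *link* between two adjacent cells is the path in $T$ between their hubs.

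Initially every vertex is a cell, every part is *active*, and every $H_P$ is empty. We maintain two invariants.

1. The links are pairwise edge-disjoint.
2. Every block of a part $P$ meets $P$. If $P$ is active and meets a cell $X$, then $P\cap X$ and the hub of $X$ lie in one block.

By invariant 2, an active part has at most as many blocks as the number of cells it meets. The dilation bound from Section 2 also applies.

**One step.** If some active part meets at most $4\delta$ cells, make it inactive. Its set $H_P$ is now final.

Otherwise, suppose there are $a\ge1$ active parts and $m$ cells. Then $m\ge2$. Apply the lemma to the active parts and the cells. Since $I>4\delta a$, we get $I<I/2+4\delta Dm$, so $I<8\delta Dm$. The tree $S$ has more leaves than nodes of degree at least $3$, so at least half of the cells have degree $1$ or $2$. One of these cells, say $X$, therefore meets fewer than $16\delta D$ active parts.

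Let $L$ be a **shortest** link at $X$, leading to a cell $Y$. Give $L$ to every active part that meets $X$. Then merge $X$ into $Y$, keeping the hub of $Y$.

This preserves invariant 2. If $X$ had degree $1$, the link $L$ disappears. If $X$ had degree $2$, its two links are edge-disjoint paths in a tree with a common end. Their union is thus a path, and it replaces them as a single link of length at least $2|L|$. No other link changes, so invariant 1 is preserved.

Each step reduces the number of active parts or the number of cells. So eventually all parts are inactive, with at most $4\delta$ blocks each.

**Congestion.** Whenever an edge is handed out, it goes to fewer than $16\delta D$ parts. It then either leaves the links for good, or the link containing it at least doubles in length. The link containing an edge never gets shorter, and link lengths lie between $1$ and $2D$. So each edge is handed out at most $1+\log_2(2D)=\log_2(4D)$ times. ∎

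### Proof of Theorem 3

Use the same cells, hubs and invariants. Now a part becomes inactive once it meets at most $(6s+2)\delta$ cells, and we may merge several cells in one step.

The *class* of a link $L$ is $\lfloor\log_s|L|\rfloor$. A *group* is one of the following, and each group has a *target* cell.

- **Type A:** a cell of degree $1$. Its target is its neighbour.
- **Type B:** a cell of degree $2$ whose links have different classes. Its target is the neighbour along the link of lower class.
- **Type C:** a path in $S$ of $s-1$ cells of degree $2$ whose $s$ links all have the same class. Its target is either outside neighbour.

To *merge* a group, take the path of links that runs through its hubs to the hub of its target. Give this path to every active part that meets the group. Then merge the group into the target, keeping the target's hub.

Both invariants are preserved as before. For type A, the edges handed out leave the links for good. For types B and C, they become part of a link of strictly higher class. So each edge is handed out at most $1+\log_s(2D)$ times.

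It remains to find a group meeting fewer than $8\delta D$ active parts whenever each of the $a\ge1$ active parts meets more than $(6s+2)\delta$ of the $m$ cells.

Take a maximal family of disjoint groups, and let $q$ be its size. It contains every group of type A or B, because these overlap no other group. In particular $S$ has at most $q$ leaves, and hence fewer than $q$ cells of degree at least $3$.

The degree-$2$ cells outside the family form paths in $S$. Along each of these paths all links have the same class, so by maximality each path has at most $s-2$ cells. Contracting every chosen group and replacing every such path by an edge gives a tree with fewer than $2q$ nodes. So there are fewer than $2q$ such paths, and
$$m\le(s-1)q+q+2(s-2)q<3sq .$$

The lemma, applied to the active parts and all cells, gives
$$(6s+2)\delta a<2\delta a+12s\delta Dq,$$
and so $a<2Dq$.

Finally, the $q$ chosen groups form disjoint subtrees of $T$. By the lemma, the number of pairs consisting of a chosen group and an active part meeting it is at most
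$$2\delta a+4\delta Dq<8\delta Dq .$$
Some group therefore meets fewer than $8\delta D$ active parts, and we merge it. ∎

### Remark on algorithms

The distributed algorithms in [3] are obtained by applying the general constructions of [4, 5] to the existence statement in Theorem 1. They therefore follow unchanged from the proof in Section 2. The proofs of Theorems 2 and 3 give deterministic polynomial-time sequential constructions. I make no claim about achieving those sharper bounds in the distributed model.
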